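\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vp}{\varphi}

\begin{document}
\title{A converse of Noether's theorem for the Euler-Poincar\'e equation\\ with advected density and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a converse of the Noether theorem for relabelling symmetries of an ideal compressible fluid on a flat torus of dimension $n\ge2$. Every smooth first integral that is polynomial in the velocity is a polynomial in the energy, the momentum and the Noether charges of relabelling symmetries, where the symmetry vector fields may be distributions. The degree is arbitrary and no locality is assumed: the coefficients may be any smooth functionals of the fluid configuration. We first show that such an integral can couple only boundedly many separated regions of fluid. We then classify the symmetry it generates by means of resonant interactions of sound waves. The result covers adiabatic and barotropic gases and the shallow water equations, and it fails in one dimension.
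\end{abstract}

\tableofcontents

\section{Introduction}

Noether's first theorem \cite{No} produces a conservation law from each symmetry of a variational principle. For ideal fluids, the symmetry behind the vorticity laws is particle relabelling \cite{PM}. Cotter and Holm \cite{CH} expressed this in the Euler-Poincar\'e (EP) theory of \cite{HMR}. They showed that a vector field $\eta$ which is carried by the flow and preserves the advected quantities yields the conserved charge $\langle\delta l/\delta u,\eta\rangle$. They also observed that a literal converse is false, because an integral built from advected quantities alone, such as magnetic helicity, needs no symmetry to be conserved.

Our goal is to determine what else can be conserved. For a compressible fluid with advected density and entropy, and among all first integrals polynomial in the velocity, the answer is that only energy and momentum need be added to the relabelling charges. Invariants of the advected quantities appear as the constant coefficients. Every first integral generates \emph{some} generalised symmetry, so the task is to show that there are no unexpected symmetries, including nonlocal ones.

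Earlier completeness results are of two kinds. The first kind concerns \emph{local} conservation laws. For incompressible flow the problem goes back to Olver \cite{Ol} and Serre \cite{Se84,Se18}, and in three dimensions it was recently solved at all differential orders by Shevyakov \cite{Sh}. For compressible flow, Anco and Dar \cite{AD1,AD2} classified densities of kinematic and vorticity type, and the case of arbitrary order is posed as an open problem in \cite{ADT}. The second kind concerns functionals already \emph{assumed} to be coadjoint invariants. Under a regularity hypothesis, these are functions of helicity for three-dimensional incompressible flow \cite{EPT,KPY}. We assume neither locality nor coadjoint invariance, but deduce the latter, modulo energy and momentum, from conservation for a single Lagrangian. Further constructions in the direct sense of Noether's theorem may be found in \cite{We,AW,BV}.

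The proof borrows several ideas. Excluding integrals by wave resonances is the method of Zakharov and Schulman \cite{ZS}. Proving that a symmetry is a differential operator and then bounding its order recalls the Coleman-Mandula theorem \cite{CM}, and testing local symmetries on characteristic directions is also the method of \cite{Sh}. We use the finite type of the Killing tensor equation \cite{Sha} and the principle of Peetre's theorem \cite{Pe}. What is new here is the reduction of an arbitrary nonlocal polynomial integral to a local problem, and the resulting classification.

The paper is organised as follows.
\begin{enumerate}
\item Section \ref{s:form} describes the fluid and its Noether charges, and states the converse theorem.
\item Section \ref{s:proof} proves it through a sequence of results on polynomial first integrals.
\item Section \ref{s:ex} works out its content in examples.
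\item Section \ref{s:other} discusses conservation laws that lie outside the theorem, and Section \ref{s:conc} lists open problems.
\end{enumerate}

\section{Formulation}\label{s:form}

We make the following assumptions throughout.
\begin{enumerate}
\item The domain $\D$ is a flat torus of dimension $n\geq2$, and $G$ is the identity component of its diffeomorphism group. A point of phase space is $z=(g,v)$, with $g\in G$ and $v=\dot g\in C^\infty(\D,\mathbb R^n)$. A tangent vector $\vp=(\alpha,\beta)$ moves it to $(g+\epsilon\alpha,v+\epsilon\beta)$.
\item The advected quantities are a mass density $\rho$ and a specific entropy $s$. Their reference values $\rho_0>0$ and $s_0$ are arbitrary smooth functions.
\item The reduced Lagrangian is $l=\int_\D\big(\tfrac12\rho|u|^2-\rho e(\rho,s)\big)\dd x$, with $e$ smooth on $(0,\infty)\times\mathbb R$. The pressure $p=\rho^2e_\rho$ satisfies
\begin{equation}\label{eos}
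c^2:=p_\rho>0,\qquad (\rho^2p_\rho)_\rho\neq0,\qquad p_s\neq0 .
\end{equation}
\item A function on phase space is \emph{smooth} if all its iterated directional derivatives $\delta^mF(z)(\vp_1,\dots,\vp_m)$ exist and are jointly continuous in the $C^\infty$ topology. Each $\delta^mF$ is then bounded, locally uniformly in $z$, in terms of some $C^r$ norm of the $\vp_i$.
\end{enumerate}

\begin{remark}
The first two conditions in \eqref{eos} are hyperbolicity and genuine nonlinearity. The third does not exclude barotropic fluids: given a pressure law $p_1(\rho)$, take $p=p_1(\rho)+s$ and $s_0=0$.
\end{remark}

\subsection{The Euler-Poincar\'e equations}

We regard Eulerian fields as functions of the label $X$, through $x=g(X)$. With $g_X$ the Jacobian matrix, this means
\[
u=v,\qquad \rho=\rho_0/\det g_X,\qquad s=s_0,\qquad \nabla=g_X^{-T}\partial_X ,
\]
and $\dv$ is the divergence associated with $\nabla$. The motion is the flow of
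\[
\X(z)=(v,f(g)),\qquad f=-\nabla p/\rho .
\]
Write $D_tF=\delta F(\X)$. On fields, $D_t$ is the material derivative. A \emph{first integral} is a smooth function $F$ with $D_tF=0$. Examples are the energy and the momentum,
\[
H=\int_\D\rho_0\big(\tfrac12|v|^2+e\big)\dd X,\qquad P=\int_\D\rho_0v\,\dd X .
\]

Since $p_s\ne0$, the bulk modulus $\kappa=\rho c^2$ is a function of $(\rho,p)$. The EP equations for $Z=(u,\rho,p)$ are
\begin{equation}\label{euler}
D_tZ+A^j\nabla_jZ=0,\qquad A(k)(U,R,\Pi):=k_jA^j(U,R,\Pi)=\big(k\Pi/\rho,\ \rho\,k\cdot U,\ \kappa\,k\cdot U\big).
\end{equation}
We write $Z_t=D_tZ-u\cdot\nabla Z$ for the Eulerian time derivative.

\subsection{Relabelling symmetries}

The symmetry vector fields of \cite{CH} satisfy $\eta_t+[u,\eta]=0$ and preserve $\rho\,\dd x$ and $s$. Equivalently, $\eta=g_*\eta_0$ for a fixed vector field $\eta_0$ with
\begin{equation}\label{relabel}
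\partial_X\cdot(\rho_0\eta_0)=0,\qquad \eta_0\cdot\partial_Xs_0=0 .
\end{equation}
In terms of the 1-form $\vartheta=g_X^Tv\cdot\dd X=g^*(u\cdot\dd x)$, the Noether charge is
\[
Q_{\eta_0}=\int_\D\rho u\cdot\eta\,\dd x=\int_\D\rho_0\,\vartheta(\eta_0)\,\dd X .
\]
Both \eqref{relabel} and $Q_{\eta_0}$ make sense when $\eta_0$ is a distribution, and we allow this. The solutions of \eqref{relabel} then form the annihilator of
\[
\N=\{\dd h_1+h_2\,\dd s_0:\ h_1,h_2\in C^\infty(\D)\}.
\]

\begin{definition}[Noether polynomials]
A \emph{Noether polynomial} is a continuous polynomial $C(\vartheta)$ such that $C(\vartheta+\nu)=C(\vartheta)$ for all $\nu\in\N$.
\end{definition}

By the Hahn-Banach theorem, this says exactly that $C$ depends on $\vartheta$ only through the charges $Q_{\eta_0}$. By the Schwartz kernel theorem, it also says that
\[
C=\sum_j\big\langle\eta^{(j)},(\rho_0\vartheta)^{\otimes j}\big\rangle ,
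\]
a finite sum in which $\eta^{(j)}$ is a distribution on $\D^j$ satisfying \eqref{relabel} in each variable. Noether polynomials are first integrals, because
\begin{equation}\label{kelvin}
D_t\vartheta=\dd\big(\tfrac12|v|^2-e-p/\rho\big)+e_s\,\dd s_0\in\N .
\end{equation}

\subsection{The converse theorem}

\begin{theorem}[Converse Noether theorem for EP]\label{main}
Let $F(g,v)$ be a smooth function that is polynomial of degree at most $d$ in $v$. Then $F$ is a first integral if and only if it is a finite sum
\begin{equation}\label{form}
F=\sum_{j,a}C_{ja}(\vartheta)\,H^jP^a,\qquad P^a=P_1^{a_1}\cdots P_n^{a_n},
\end{equation}
in which the $C_{ja}$ are Noether polynomials. They are uniquely determined by $F$, and the nonzero ones satisfy $\deg C_{ja}+2j+|a|\le d$.
\end{theorem}

The ``if'' part follows from \eqref{kelvin}. In the next section $F$ is a first integral of degree at most $d$.

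\section{Theorems for polynomial first integrals}\label{s:proof}

\subsection{Clustering and growth}

Call a family $\vp^\lambda=(\alpha^\lambda,\beta^\lambda)$, $\lambda\geq1$, \emph{admissible} if $\|\alpha^\lambda\|_{C^{r+1}}+\|\beta^\lambda\|_{C^r}=O(\lambda^r)$ for every $r\ge0$. Constant families are admissible.

\begin{lemma}[Clustering and growth]\label{cluster}
The integral $F$ has the following properties.
\begin{enumerate}
\item[(i)] There is an $N$ such that $\delta^mF(\vp_1,\dots,\vp_m)=0$ whenever $N$ of the $\vp_i$ have pairwise disjoint supports.
\item[(ii)] Every point has a neighbourhood and an exponent $w$, independent of $m$, such that $\delta^mF(z)(\vp_1^\lambda,\dots,\vp_m^\lambda)=O(\lambda^w)$ for all $z$ in the neighbourhood and all admissible families.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a smooth function \emph{controlled} if it has these two properties. Let $F_j$ be the part of $F$ of degree $j$ in $v$. Conservation means
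\[
\delta F_j(v,0)=-\delta F_{j+2}(0,f),
\]
and $F_j=0$ for $j>d$. By descending induction, it suffices to prove (a) and (b) below.

(a) \emph{If $E$ is controlled, so is $S=\delta E(0,f)$.} By the Leibniz rule, $\delta^mS(\vp_1,\dots,\vp_m)$ is a sum over subsets $I\subset\{1,\dots,m\}$ of derivatives of $E$ in the directions $\vp_i$, $i\notin I$, and $(0,\delta^{|I|}f(\vp_I))$. The last direction is supported in $\bigcap_{i\in I}\supp\vp_i$, which gives (i). The force $f$ depends on $X$, $g_X$ and $g_{XX}$, and is affine in $g_{XX}$. So $\lambda^{-1}(0,\delta^{|I|}f(\vp_I^\lambda))$ is admissible, which gives (ii).

(b) \emph{If $E$ is homogeneous of degree $j$ in $v$ and $S=\delta E(v,0)$ is controlled, so is $E$.} Let $T(a,b)$ be the $(j+1)$-st derivative of $E(g,b)$ with respect to $g$ in the direction $a$. It has bidegree $(j+1,j)$ in $(a,b)$. The $j$-th derivative of $S(g,b)$ in the direction $a$ is $(j+1)^{-1}(b\cdot\partial_a)T$.

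The operators $b\cdot\partial_a$ and $a\cdot\partial_b$ generate $\mathfrak{sl}_2$. On polynomials of bidegree $(j+1,j)$, the product $(a\cdot\partial_b)(b\cdot\partial_a)$ is diagonalisable with eigenvalues among $1^2,\dots,(j+1)^2$. Its inverse is therefore a universal polynomial in it. Both operators act on multilinear forms by sums of permutations of the arguments. Consequently the multilinear form $\delta_g^{j+1}\delta_v^jE$ is a universal linear combination of copies of $\delta_g^j\delta_v^{j+1}S$ with permuted arguments.

Now let $m\ge2j+1$ and split each $\vp_i$ as $(\alpha_i,0)+(0,\beta_i)$. A nonzero term of $\delta^mE$ contains at most $j$ of the $\beta_i$, and so at least $j+1$ of the $\alpha_i$. By homogeneity we may fill its remaining velocity slots with copies of $v$. The term is then a combination of derivatives of $S$ in which every index $i$ still occurs, although a vector may have moved between position and velocity slots. This proves (i), with $N$ enlarged to be at least $2j+1$.

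Moving an $\alpha_i^\lambda$ to a velocity slot preserves admissibility, and moving a $\beta_i^\lambda$ to a position slot costs a factor $\lambda$. So (ii) holds for $m\geq 2j+1$ with $w$ increased by $j$. The finitely many remaining values of $m$ are covered by assumption 4.
\end{proof}

\subsection{The symmetry generated by a first integral}

Define a vector-valued distribution $Y$ by $\langle\rho_0Y,\beta\rangle=\delta F(0,\beta)$. Differentiate $D_tF=0$ in the directions $(0,\beta)$ and $(\alpha,0)$. Since $\rho_0f$ is a gradient, the operator $\rho_0\,\delta f$ is symmetric, and we obtain
\[
\langle\rho_0D_tY,\alpha\rangle=-\delta F(\alpha,0),\qquad D_t^2Y=\delta f(Y).
\]
Thus the Hamiltonian vector field $\X_F=(Y,D_tY)$ solves the linearised equations of motion. The Eulerian variation of $Z$ that it induces is
\begin{equation}\label{theta}
\Theta=(U,R,\Pi)=\big(D_tY-Y\cdot\nabla u,\ -\dv(\rho Y),\ -Y\cdot\nabla p-\kappa\dv Y\big).
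\end{equation}
It solves the linearisation of \eqref{euler},
\begin{equation}\label{lin}
\LL\Theta:=D_t\Theta+\M\Theta=0,\qquad \M\Theta:=A^j\nabla_j\Theta+U\cdot\nabla Z+(\dd A^j\cdot\Theta)\nabla_jZ ,
\end{equation}
where $\dd A^j$ is the differential of $A^j$ as a function of $Z$. The fields $Z_t$ and $\nabla_jZ$ also solve \eqref{lin}.

By \eqref{theta}, $\langle\Theta,\chi\rangle=\delta F(\mathcal T\chi)$, where $\mathcal T$ is a first-order differential operator depending locally on $z$. Suppose $\|\chi^\lambda\|_{C^r}=O(\lambda^r)$ for all $r$. Then $\mathcal T\chi^\lambda$ and its derivatives along admissible families are $\lambda$ times admissible families. Lemma \ref{cluster} therefore gives
\begin{align}
&\delta^N\Theta(\vp_1,\dots,\vp_N)=0\ \text{ outside }\textstyle\bigcup_i\supp\vp_i,\ \text{ if these supports are disjoint},\label{clTheta}\\
&\langle\delta^m\Theta(\vp_1^\lambda,\dots,\vp_m^\lambda),\chi^\lambda\rangle=O(\lambda^{w+1})\ \text{ for all }m.\label{grTheta}
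\end{align}

\subsection{Quasi-local fields}\label{s:ql}

Let $\Omega$ be the complement in $\D$ of finitely many disjoint closed round balls, possibly none. It is connected, and so is its preimage in $\mathbb R^n$. We allow all objects to depend on parameters $\psi_i$, which are tangent vectors supported in the removed balls. We extend $D_t$ to them by $D_t\psi_i=\delta\X(\psi_i)$.

\begin{definition}[Quasi-local fields]
Fix an open set of points $z$ and parameters.
\begin{itemize}
\item A \emph{scalar} is a smooth real function on this set, and a \emph{field} is a smooth map from it to distributions on $\Omega$.
\item A field $\Phi$ is \emph{local} if $\supp\delta\Phi(\vp)\subset\supp\vp$ for all $\vp\in C_c^\infty(\Omega)$.
\item A \emph{differential function} is a smooth function of $X$ and of finitely many derivatives of $g$ and $v$ at $X$.
\item A field is \emph{quasi-local} if it is a finite sum $\Phi=\Phi_{\rm loc}+\sum b_iW_i$, with $\Phi_{\rm loc}$ local, $b_i$ scalars and $W_i$ differential functions.
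\end{itemize}
The \emph{local derivative} of such a field is $\partial_\vp\Phi=\delta\Phi_{\rm loc}(\vp)+\sum b_i\,\delta W_i(\vp)$, for $\vp\in C_c^\infty(\Omega)$.
\end{definition}

The local derivative does not depend on the decomposition. Indeed, if $\Phi=0$ then $\partial_\vp\Phi=-\sum\delta b_i(\vp)W_i$ is supported in $\supp\vp$ and lies in a fixed finite-dimensional space of smooth functions. Such a space has no nonzero element supported in a sufficiently small ball about a given point. A partition of unity then gives $\partial_\vp\Phi=0$.

Quasi-local fields are closed under $\partial_\vp$, $\nabla$, $D_t$ and multiplication by differential functions. Write $\partial_\alpha$ and $\partial_\beta$ for $\partial_{(\alpha,0)}$ and $\partial_{(0,\beta)}$. With $\alpha$ and $\beta$ held fixed under $D_t$, the chain rule gives
\begin{equation}\label{comm}
[\partial_\beta,\nabla_j]=0,\quad[\partial_\alpha,\nabla_j]=-(\nabla_j\alpha_l)\nabla_l,\quad[\partial_\beta,D_t]=\partial_{(\beta,0)},\quad[\partial_\alpha,D_t]=\partial_{(0,\delta f(\alpha))}.
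\end{equation}

The iterated derivative $\partial^m\Phi(\vp_1,\dots,\vp_m)$ is supported in $\bigcap_i\supp\vp_i$, so its Schwartz kernel is supported on the diagonal. It is therefore a multilinear differential operator with distributional coefficients, of locally finite order \cite[Theorem 2.3.5]{Ho}. Its coefficients are again quasi-local.

Define the \emph{weight} of a monomial in such an operator to be the number of derivatives minus the number of factors $\alpha_i$. We say that $\Phi$ has weight at most $w$ if this bounds the weights in $\partial^m\Phi$, for all $m\ge1$ and at all points of the open set.

\begin{lemma}[Bounded weight]\label{weight}
A quasi-local field satisfying \eqref{grTheta} has weight at most $w+1$.
\end{lemma}

\begin{proof}
Take $\vp_i^\lambda=(\lambda^{-1}\alpha_i,\beta_i)\chi'e^{\mathrm i\lambda k_i\cdot X}$ and $\chi^\lambda=\chi e^{-\mathrm i\lambda k\cdot X}$. Here $k=\sum k_i$, the vectors $\alpha_i,\beta_i$ are constant, $\chi$ is supported in a chart, and the cut-off $\chi'$ equals one near $\supp\chi$. Assume that no nonempty subset of the $k_i$ sums to zero.

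A term in which some derivative falls on a scalar $b_i$ is a polynomially bounded factor times a nonstationary oscillatory integral of a smooth function. It is therefore $O(\lambda^{-\infty})$. What remains is a Laurent polynomial in $\lambda$, whose coefficient of $\lambda^j$ is the weight $j$ symbol of $\partial^m\Phi$ paired with $\chi$. These coefficients must vanish for $j>w+1$.
\end{proof}

\subsection{Resonances of sound waves}

Let $\Theta$ now be any quasi-local solution of \eqref{lin} of weight at most $w$, where $w\ge1$. Fix $z$ and change labels so that $g$ is the identity. Let $\Theta_m$ be the part of $\partial^m\Theta$ of weight $w$. We view it as a polynomial symbol acting on plane waves $\vp_ie^{\mathrm ik_i\cdot X}$, and put $k=\sum k_i$.

Apply $\partial^m$ to \eqref{lin} and keep the terms of weight $w+1$. Terms in which $D_t$ or $\nabla$ falls on a coefficient have lower weight. So do terms containing $\Theta$ undifferentiated in $z$, or a gradient of the base state. The result is
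\begin{equation}\label{frozen}
\Theta_m\circ\Lambda+\mathrm iA(k)\Theta_m+\sum_{|I|\ge2}\Theta_{m-|I|+1}\big(\delta^{|I|}\X(\vp_I),\vp_{I^c}\big)+\sum_{0<|I|<m}\delta^{|I|}\M(\vp_I)\,\Theta_{m-|I|}(\vp_{I^c})=0 .
\end{equation}
Here $\X$ and $\M$ are those of a \emph{uniform} medium, with the values of $u,\rho,s$ at $X$. The operator $\Lambda=\delta\X$ acts on a plane wave with wave vector $k$ by $\Lambda(\alpha,\beta)=(\beta,-c^2(k\cdot\alpha)k)$, and $\Theta_m\circ\Lambda$ is the sum of its actions on the $m$ arguments.

In \eqref{frozen} the label $X$ is only a parameter. The next proof is linear and divides only by nowhere vanishing smooth functions of $X$, so it applies to distributional coefficients.

For $k\ne0$, put $\hat k=k/|k|$. The two \emph{sound waves} are
\[
\vp_\pm(k)=\Big(\pm\frac{\mathrm i\hat k}{c|k|},\ \hat k\Big),\qquad\Lambda\vp_\pm=\mp\mathrm ic|k|\,\vp_\pm .
\]
They are complemented by the \emph{transverse waves}, with $\alpha,\beta\perp k$, on which $\Lambda$ is nilpotent. The variation of $Z$ in a sound wave is
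\[
r_\pm(k)=(\hat k,\pm\rho/c,\pm\rho c),\qquad A(k)r_\pm=\pm c|k|\,r_\pm .
\]
These two vectors are complemented by $\ker A(k)=\{k\cdot U=0,\ \Pi=0\}$. The left eigenvector of $A(k)$ for $c|k|$ is $\ell_k(U,R,\Pi)=\hat k\cdot U+\Pi/(\rho c)$.

\begin{lemma}[Leading symbols]\label{resonance}
If $w\ge2$, all the $\Theta_m$ vanish. If $w=1$, they coincide with the leading symbols of $\tau Z_t+K\cdot\nabla Z$, for a distribution $\tau$ and a vector-valued distribution $K$ that are held fixed in the differentiation.
\end{lemma}

\begin{proof}
Let $\Theta_m$ be the first nonzero symbol, so that $\Theta_m\circ\Lambda+\mathrm iA(k)\Theta_m=0$.

\emph{Step 1: resonance.} A component of $\Theta_m$ between given input and output modes vanishes unless $\epsilon_0|k|=\sum\epsilon_i|k_i|$, where $\epsilon_i\in\{0,\pm1\}$ labels the mode. Suppose $m\ge2$. Since $n\ge2$, rotating one $k_i$ generically changes $|k|$ and none of the $|k_i|$. For generic wave vectors the relation thus forces all $\epsilon_i=0$. By continuity,
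\begin{equation}\label{silent}
\Theta_m\text{ takes values in }\ker A(k),\qquad\Theta_m=0\text{ if any argument is a sound wave},\qquad\Theta_m\circ\Lambda=0 .
\end{equation}
If $m=1$, then $\Theta_1$ maps transverse waves into $\ker A(k)$, and $\Theta_1\vp_\pm=\mu_\pm(k)r_\pm$ with $\mu_\pm$ homogeneous of degree $w$. In this case \eqref{silent} holds as soon as $\mu_\pm=0$.

\emph{Step 2: $m=1$ and $w\ge2$.} Evaluate the second-order identity in \eqref{frozen} on two copies of $\vp_+(k)$, and apply $\ell_{2k}$. The terms in $\Theta_2$ cancel, leaving
\[
\Gamma\mu_+(2k)+\Gamma'\mu_+(k)=0 .
\]
Here $\Gamma$ and $\Gamma'$ do not depend on $\Theta$, and $\Gamma$ is defined by $\delta^2f(\vp_+,\vp_+)=\Gamma\hat k$. For a longitudinal plane motion, $f=-\rho_0^{-1}\partial_Xp(\rho_0/J,s_0)$ with $J=\det g_X$. So $\Gamma$ is a nonzero multiple of $\partial^2p/\partial J^2$, which does not vanish by \eqref{eos}.

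The solution $\hat k\cdot\nabla Z$ has $\mu_+(k)=\mathrm i|k|$ and $\mu_+(2k)=2\mathrm i|k|$, so $\Gamma'=-2\Gamma$. Hence $2^w\mu_+(k)=2\mu_+(k)$, and $\mu_+=0$. In the same way $\mu_-=0$.

\emph{Step 3: $m=1$ and $w=1$.} The $\Pi$-component of $\Theta_1$ is a polynomial symbol of weight one that vanishes on transverse waves. It is therefore $a\,k\cdot\beta+(b\cdot k)\,k\cdot\alpha$ for some $a$ and $b$. It follows that
\[
\mu_\pm=\mathrm iK\cdot k-\mathrm i\tau(u\cdot k\pm c|k|)
\]
for a unique pair $\tau,K$. These are the values of $\mu_\pm$ for $\tau Z_t+K\cdot\nabla Z$, whose symbols solve \eqref{frozen}. Subtract those symbols. The first nonzero symbol of the remainder, if there is one, satisfies \eqref{silent}.

\emph{Step 4: a first nonzero symbol cannot satisfy \eqref{silent}.} Take transverse waves $\vp_1,\dots,\vp_m$ with $k\ne0$, and write $\Theta_m(\vp_1,\dots,\vp_m)=(U,R,0)$, where $U\perp k$. Add the sound wave $\vp_0=\vp_+(\zeta)$, put $\zeta'=\zeta+k$, and apply $\ell_{\zeta'}$ to the identity of order $m+1$. By \eqref{silent}, the only surviving terms are
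\[
\mathrm ic(|\zeta'|-|\zeta|)\,T+T\circ\Lambda+S=0,\qquad T=\ell_{\zeta'}\Theta_{m+1}(\vp_0,\cdot),\quad S=\ell_{\zeta'}\,\delta\M(\vp_0)\Theta_m .
\]
Here $\Lambda$ acts on the transverse arguments, so it is nilpotent, and $S\circ\Lambda=0$. For $|\zeta'|\ne|\zeta|$ the equation has a unique solution $T$, and this solution satisfies $S=-\mathrm ic(|\zeta'|-|\zeta|)T$. As $T$ is continuous in $\zeta$, we conclude that $S=0$ when $|\zeta'|=|\zeta|$.

We now compute $S$. The sound wave varies $Z$ by $r_+(\zeta)$ and $g_X$ by $-\hat\zeta\otimes\hat\zeta/c$. The velocity and pressure components of $\delta\M(\vp_0)\Theta_m$ are therefore
\[
\mathrm i\big[(U\cdot\zeta)\hat\zeta-(c/\rho)R\,\zeta\big]\qquad\text{and}\qquad\mathrm i\big[\rho c\,U\cdot\zeta+\rho c\,(U\cdot\hat\zeta)(k\cdot\hat\zeta)+\kappa_\rho R|\zeta|\big],
\]
where $\kappa_\rho$ is taken at fixed $p$. At resonance, put $\gamma=\hat\zeta\cdot\hat\zeta'$, so that $k\cdot\hat\zeta=(\gamma-1)|\zeta|$. Then
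\begin{equation}\label{born}
S=\mathrm i\Big[2\gamma\,U\cdot\zeta+\frac{|\zeta|}{\rho c}\,(\kappa_\rho-c^2\gamma)\,R\Big].
\end{equation}
(This is the familiar Born amplitude for the scattering of sound; compare \cite{Kr}.)

The resonant wave vectors are $\zeta=\nu-k/2$ with $\nu\perp k$. The quantity $\gamma=(4|\nu|^2-|k|^2)/(4|\nu|^2+|k|^2)$ is even in $\nu$ and not constant. The part of \eqref{born} that is odd in $\nu$ gives $U=0$. The even part, at two values of $\gamma$, gives $R=0$. Hence $\Theta_m=0$, a contradiction.
\end{proof}

\subsection{Quasi-local symmetries}

\begin{proposition}[Rigidity]\label{rigid}
Every quasi-local solution of \eqref{lin} on $\Omega$ of bounded weight has the form
\begin{equation}\label{classical}
\Theta=\tau Z_t+K\cdot\nabla Z+\tilde\Theta,\qquad\tilde\Theta=\big(\dot\tau u-\dot K,\ \sigma\rho,\ (2\dot\tau+\sigma)p+\varpi\big).
\end{equation}
Here $\tau,K_1,\dots,K_n,\sigma,\varpi$ are scalars and a dot denotes $D_t$. The variation $\tilde c=\dd c\cdot\tilde\Theta$ of the sound speed equals $\dot\tau c$.
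\end{proposition}

\begin{proof}
\emph{Step 1: the leading part.} By Lemma \ref{resonance}, the weight is at most one, and we obtain fields $\tau$ and $K$. They are quasi-local, being read off from the coefficients of $\partial\Theta$.

Apply $\partial_{\vp'}$ to the weight one part of $\partial_\vp\Theta$. The case $m=2$ of the lemma accounts for all terms of total weight one without differentiating $\tau$ or $K$. So $(\partial_{\vp'}\tau)\partial_\vp Z_t+(\partial_{\vp'}K)\cdot\partial_\vp\nabla Z$ has no term of weight one in $\vp$ and nonnegative weight in $\vp'$. Taking $\vp=\vp_\pm(k)$ shows that $\partial\tau$ and $\partial K$ contain only the undifferentiated $\alpha$. In particular,
\[
\partial_\beta\tau=0,\qquad\partial_\beta K=0,\qquad\partial_\alpha K=B\alpha
\]
for a matrix field $B$.

Put $\tilde\Theta=(\tilde U,\tilde R,\tilde\Pi)=\Theta-\tau Z_t-K\cdot\nabla Z$. Then $\partial_\vp\tilde\Theta$ has weight at most zero, and \eqref{lin} becomes
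\begin{equation}\label{rem}
\LL\tilde\Theta+(D_t\tau+A^j\nabla_j\tau)Z_t+(D_tK_l+A^j\nabla_jK_l)\nabla_lZ=0 .
\end{equation}

\emph{Step 2: the sound cone.} Apply $\partial_\vp$ to \eqref{rem}, evaluate the weight one part on $\vp_+(k)$ with $|k|=1$, and apply $\ell_k$. The terms containing $\partial_\vp\tilde\Theta$ cancel. First-order perturbation of the eigenvalue $c|k|$ gives $\ell_kA^jr_+=ck_j\,\ell_kr_+$ and $\ell_k(\dd A(k)\cdot\tilde\Theta)r_+=\tilde c\,\ell_kr_+$. Hence
\begin{equation}\label{cone}
\tilde U\cdot k+\tilde c+k\cdot(D_t+c\,k\cdot\nabla)K-(u\cdot k+c)(D_t+c\,k\cdot\nabla)\tau=0 .
\end{equation}
The part even in $k$ shows that the trace-free symmetric part of $\nabla K-u\otimes\nabla\tau$ vanishes. Applying $\partial_\beta$ shows the same for $\beta\otimes\nabla\tau$, for every $\beta$. So $\nabla\tau=0$, and $\tau$ is a scalar. The odd and even parts of \eqref{cone} now give
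\begin{equation}\label{Uc}
\tilde U=\dot\tau u-D_tK,\qquad\nabla_jK_l+\nabla_lK_j=2(\dot\tau-\tilde c/c)\,\delta_{jl}.
\end{equation}
By \eqref{comm}, the terms of $\partial_\alpha\nabla_jK_i$ that contain $\nabla\alpha$ are $(B_{il}-\nabla_lK_i)\nabla_j\alpha_l$. Their trace-free symmetric part must vanish for every matrix $\nabla\alpha$. Taking matrices of rank one gives $B_{il}=\nabla_lK_i$. By \eqref{comm} again, $\partial_\beta B=0$ and $\partial_\alpha B=(\alpha\cdot\nabla)B$.

\emph{Step 3: the density.} We shall use the following observation twice.
\begin{equation}\label{inv}
\text{If }D_t\Phi=0\text{ and }\partial_\vp\Phi\text{ has weight at most zero, then }\partial_\vp\Phi=0 .
\end{equation}
To see this, write $\partial_\vp\Phi=a:\nabla\alpha+b\cdot\beta+b'\cdot\alpha$. The weight one part of $\partial_\vp D_t\Phi$ is $a:\nabla\beta+c^2\,b\cdot\nabla\dv\alpha$, so $a=b=0$. The remaining term in $\beta$ is $b'\cdot\beta$, so $b'=0$.

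By \eqref{Uc}, $\tilde U\cdot\nabla Z+\dot\tau Z_t+D_tK\cdot\nabla Z=\dot\tau D_tZ$. We also have $\dv D_tK=D_t\dv K+\nabla_ju_l\nabla_lK_j$. With these identities, the density component of \eqref{rem} reads
\[
D_t\sigma=0,\qquad\sigma:=\tilde R/\rho-\dv K .
\]
By \eqref{inv}, $\partial_\vp\sigma=0$.

\emph{Step 4: $K$ is constant in space.} The velocity component of \eqref{rem} reads
\begin{equation}\label{mom}
\nabla\tilde\Pi=(2\dot\tau+\sigma+\dv K)\nabla p-B^T\nabla p+\rho\,(D_t^2K-\ddot\tau u).
\end{equation}
By \eqref{comm}, $\partial_\beta D_t^2K=2(D_tB)\beta$. Applying $\partial_\beta$ to \eqref{mom} therefore gives
\[
\nabla(\partial_\beta\tilde\Pi)=\rho\,(2D_tB-\ddot\tau I)\beta .
\]
Since $\partial_\beta\tilde\Pi$ contains only the undifferentiated $\beta$, comparing the terms in $\nabla\beta$ shows that it vanishes. Hence $2D_tB=\ddot\tau I$. A further $\partial_\beta$ gives $\partial_{(\beta,0)}B=0$, that is, $\nabla B=0$.

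Thus $K$ is an affine function of $x$ on the connected preimage of $g(\Omega)$ in $\mathbb R^n$. It is also periodic, so its components are scalars. It follows that $B=0$ and $\ddot\tau=0$, and \eqref{Uc} gives $\tilde c=\dot\tau c$.

\emph{Step 5: the pressure.} We now have $\tilde R=\sigma\rho$ and $\dd\kappa\cdot\tilde\Theta=(2\dot\tau+\sigma)\kappa$. The pressure component of \eqref{rem} becomes
\[
D_t\varpi=0,\qquad\varpi:=\tilde\Pi-(2\dot\tau+\sigma)p ,
\]
so $\partial_\vp\varpi=0$ by \eqref{inv}. Equation \eqref{mom} becomes $\nabla\varpi+p\nabla\sigma=\rho\ddot K$. Applying $\partial_\alpha$ to it gives
\[
\rho\,(\nabla_j\alpha_l)\ddot K_l+\kappa\,(\dv\alpha)\nabla_j\sigma=\rho\,(\dv\alpha)\ddot K_j .
\]
Trace-free matrices $\nabla\alpha$ give $\ddot K=0$. Then $\nabla\sigma=0$, and finally $\nabla\varpi=0$. So $\sigma$ and $\varpi$ are scalars.
\end{proof}

\subsection{Removing the locality assumption}

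We return to the field $\Theta$ generated by $F$. Let $W_1,\dots,W_{2n+4}$ be the differential functions that occur in \eqref{classical}, namely
\[
Z_t,\qquad\nabla_jZ,\qquad(\mathbf e_j,0,0),\qquad(u,0,2p),\qquad(0,\rho,p),\qquad(0,0,1),
\]
where the $\mathbf e_j$ are the coordinate vectors.

On any given ball, these are linearly independent for an open dense set of $z$. It suffices to check this for the velocity components of the first $2n+2$. Replace $u$ by $u+ty$, where $y=(\sum x_j^3)\mathbf e_1$ on a small ball inside the given one. Their Gram determinant on the small ball is a polynomial in $t$. Its leading coefficient is nonzero, because $y\cdot\nabla y$, $\nabla_jy$, $\mathbf e_j$ and $y$ are independent.

\begin{proposition}[Quasi-locality]\label{induct}
For $z$ in an open dense set, $\Theta$ has the form \eqref{classical} on the whole of $\D$.
\end{proposition}

\begin{proof}
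Consider the following statement.

$(\mathrm P_m)$ For all $z$, all disjoint closed balls $\mathcal B_1,\dots,\mathcal B_m$ and all $\psi_i$ supported in $\mathcal B_i$, the distributions $\Theta^{(m)}:=\delta^m\Theta(\psi_1,\dots,\psi_m)$ and $W_1,\dots,W_{2n+4}$ are linearly dependent on $\Omega_m=\D\setminus\bigcup\mathcal B_i$.

This is a closed condition on $z$, since it says that certain determinants of pairings with test functions vanish. By \eqref{clTheta}, $(\mathrm P_N)$ holds. We assume $(\mathrm P_{m+1})$ and prove $(\mathrm P_m)$.

First, $\Theta^{(m)}$ solves \eqref{lin} on $\Omega_m$, with $D_t$ extended to the $\psi_i$ as in Section \ref{s:ql}. This follows by differentiating \eqref{lin}. The coefficients of $\M$ on $\Omega_m$ are unaffected by the $\psi_i$, and $\delta^2\X(\psi_i,\psi_j)=0$ for $i\ne j$.

Next, choose a closed ball $\mathcal B_0\subset\Omega_m$ and a point $z$ at which the $W_i$ are independent on $\mathcal B_0$. Choose test functions $\chi_j$ supported in $\mathcal B_0$ such that the matrix $\langle W_i,\chi_j\rangle$ is invertible near $z$. Define scalars $b_i$ by requiring that
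\[
\Theta_{\rm loc}:=\Theta^{(m)}-\sum b_iW_i\qquad\text{satisfy}\qquad\langle\Theta_{\rm loc},\chi_j\rangle=0\ \text{ for all }j .
\]
Let $\vp$ be supported in a closed ball $\mathcal B\subset\Omega:=\Omega_m\setminus\mathcal B_0$. Outside $\mathcal B$ we have $\delta W_i(\vp)=0$. By $(\mathrm P_{m+1})$, $\delta\Theta_{\rm loc}(\vp)$ is then a linear combination of the $W_i$ on $\Omega_m\setminus\mathcal B$. It annihilates every $\chi_j$, so this combination is zero. A partition of unity now shows that $\Theta_{\rm loc}$ is local on $\Omega$.

Thus $\Theta^{(m)}$ is quasi-local on $\Omega$. By \eqref{grTheta} and Lemma \ref{weight}, it has bounded weight near $z$, uniformly in the $\psi_i$. By Proposition \ref{rigid}, it is a linear combination of the $W_i$ on $\Omega_m\setminus\mathcal B_0$.

Repeat the argument with a second ball, disjoint from $\mathcal B_0$. For an open dense set of $z$, the $W_i$ are independent on the overlap of the two regions, so the two combinations agree. This proves $(\mathrm P_m)$ for those $z$, and by closedness for all $z$.

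Finally, $(\mathrm P_0)$ gives $\Theta=\sum b_iW_i$, with scalars $b_i$, on the open dense set where the $W_i$ are independent. Proposition \ref{rigid} applies there with $\Omega=\D$.
\end{proof}

\begin{corollary}[Eulerian symmetry]\label{eulersym}
For $z$ in an open dense set, $\Theta=\tau Z_t+K\cdot\nabla Z$ with scalars $\tau$ and $K_j$.
\end{corollary}

\begin{proof}
We show that $\tilde\Theta=0$ in \eqref{classical}. By \eqref{theta}, the variations of $\int\rho\,\dd x$ and $\int\rho s\,\dd x$ vanish. The terms $\tau Z_t+K\cdot\nabla Z$ contribute nothing to these variations. The first therefore gives $\sigma=0$. The second gives $\int\rho\,\tilde\Pi/p_s\,\dd x=0$, so $\tilde\Pi$ vanishes at some point. At that point $\tilde R=\tilde\Pi=0$, hence $\tilde c=0$. Therefore $\dot\tau=0$, and then $\varpi=0$.

The variation of $P_j$ is now $-\dot K_j\int\rho\,\dd x$. It also equals $\langle\rho_0D_tY,\mathbf e_j\rangle=-\delta F(\mathbf e_j,0)$. It remains to show that $F$ is invariant under translations of $g$.

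For $\xi\ne0$ in the dual lattice, $F_\xi(g,v)=\int_\D F(g+y,v)e^{-\mathrm i\xi\cdot y}\dd y$ is a first integral. For every constant vector $V$ it satisfies
\[
\mathrm i\,(\xi\cdot V)\,F_\xi(g,v+V)+\delta F_\xi(g,v+V)(v,f)=0 .
\]
Suppose $F_\xi\neq0$, and let $r$ be the largest degree of $F_\xi(g,v+V)$ in $V$, over all $(g,v)$. The second term has degree at most $r$, while the first has degree $r+1$ for some $(g,v)$. This is impossible. So $F_\xi=0$ for all $\xi\ne0$, and $\dot K=0$.
\end{proof}

\subsection{Proof of the converse theorem}

We use $(g,\vartheta)$ as coordinates on phase space. Let $\mathcal W$ be the space of tangent vectors with $\delta g$ arbitrary and $\delta\vartheta\in\N$.

\emph{Step 1: $\delta F$ is a combination of $\delta H$ and $\delta P$ on $\mathcal W$.} Consider the Eulerian functionals
\[
E=\int_\D\big(\rho u\cdot\xi+\rho h_1+\rho s\,h_2\big)\dd x ,
\]
where $\xi,h_1,h_2$ are smooth functions of $x$. The Hamiltonian vector field $\X_E$ has
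\[
\delta g=\xi\circ g,\qquad\delta\vartheta=-\dd(h_1+sh_2)+h_2\,\dd s .
\]
At each point these vectors fill out $\mathcal W$. We have $\delta F(\X_E)=-\delta E(\X_F)$, and the right side depends only on $\Theta$. The Eulerian variations generated by $H$ and $P_j$ are $Z_t$ and $-\nabla_jZ$. Corollary \ref{eulersym} therefore gives
\begin{equation}\label{wedge}
\delta F=\tau\,\delta H-K\cdot\delta P\quad\text{on }\mathcal W ,
\end{equation}
for an open dense set of $z$.

\emph{Step 2: construction of the coefficients.} By Moser's theorem \cite{Mo}, every smooth positive density with the mass of $\rho_0$ is attained by some $g\in G$. Choose $g_0$ so that $\nabla_1\rho,\dots,\nabla_n\rho$ are linearly independent. An exact variation $\delta\vartheta=\dd h$ changes $P$ by $-\int h\nabla\rho\,\dd x$. So there is an $(n+2)$-dimensional space $\Sigma$ of exact forms that $\delta P$ maps onto $\mathbb R^n$, for all $g$ in a convex neighbourhood of $g_0$.

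Fix such a $g$. On an affine space $\vartheta+\Sigma$, the momentum is affine and the energy has positive definite quadratic part. Let $y_1,y_2$ be the components of $v$ along a basis of $\Sigma\cap\ker\delta P$ that is orthonormal for the kinetic energy metric. Then $(P,y_1,y_2)$ are affine coordinates, and
\[
H=\tfrac12(y_1^2+y_2^2)+(\text{a quadratic polynomial in }P).
\]
In particular, $H,P_1,\dots,P_n$ are algebraically independent on $\vartheta+\Sigma$.

By \eqref{wedge} and continuity, $(y_1\partial_{y_2}-y_2\partial_{y_1})F=0$. As $F$ is a polynomial on $\vartheta+\Sigma$, it is a polynomial in $y_1^2+y_2^2$ and $P$. Thus
\begin{equation}\label{locform}
F=\sum_{2j+|a|\le d}C_{ja}(g,\vartheta)\,H^jP^a ,
\end{equation}
with unique coefficients that are constant along $\Sigma$. By construction, they are smooth in $g$ and polynomial in $\vartheta$.

\emph{Step 3: the coefficients are Noether polynomials.} Where $(y_1,y_2)\neq0$, the forms $\delta H$ and $\delta P_j$ are independent on $\Sigma$. There, the multipliers in \eqref{wedge} must be the partial derivatives of the polynomial \eqref{locform} with respect to $H$ and $P$. Differentiating \eqref{locform} along a constant vector $W\in\mathcal W$ then gives
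\[
\sum\delta C_{ja}(W)\,H^jP^a=0 ,
\]
first on a dense set and then for all $g$ near $g_0$ and all $\vartheta$. The functions $\delta C_{ja}(W)$ are constant along $\Sigma$, so they vanish by algebraic independence. Hence $C_{ja}$ is independent of $g$ and invariant under $\N$.

\emph{Step 4: continuation to all of $G$.} The difference $F-\sum C_{ja}(\vartheta)H^jP^a$ is a polynomial first integral on the whole phase space, and it vanishes for $g$ near $g_0$. Its part $E$ of top degree $j$ satisfies $\delta E(v,0)=0$. Part (b) of the proof of Lemma \ref{cluster} then gives $\delta_g^{j+1}E=0$, so $E$ is locally polynomial in $g$. Since $G$ is connected, $E=0$. This proves \eqref{form}.

Uniqueness follows from the algebraic independence in Step 2. The kinetic energy and the $P_j$ are likewise algebraically independent on $\vartheta+\Sigma$. So the terms of highest degree in $v$ in \eqref{form} cannot cancel, which gives the bound on the degrees. \qed

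\section{Examples}\label{s:ex}

\subsection{Integrals of degree one: Noether charges}

The conserved quantities in the Noether theorem of \cite{CH} have the form $\langle\delta l/\delta u,\eta\rangle$. For this class, the case $d=1$ of Theorem \ref{main} turns that theorem into an equivalence.

\begin{corollary}
Let $F=\int\rho u\cdot\eta[g]\,\dd x+F_0[g]$ be smooth, where the distributional vector field $\eta$ and the function $F_0$ may depend nonlocally on $g$. Then $F$ is a first integral if and only if $F_0$ is constant and $\eta=K+g_*\eta_0$, with $K$ a constant vector and $\eta_0$ a fixed solution of \eqref{relabel}.
\end{corollary}

\subsection{Advected density: Vorticity and helicity}

For a barotropic fluid, $s_0$ is constant and $\N$ consists of the exact forms. The class of $\vartheta$ modulo $\N$ is given by the pulled-back vorticity $\dd\vartheta$ and the circulations around $n$ material loops that generate the homology of the torus. Theorem \ref{main} says that these data, with $H$ and $P$, determine every polynomial first integral.

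\begin{example}[Barotropic gas]
For $n=3$ and $p=\rho^\gamma$ with $\gamma>0$, the helicity $\int\vartheta\wedge\dd\vartheta$ is a Noether polynomial of degree two. Every quadratic first integral is a constant multiple of $H$ plus a polynomial of degree at most two in $P$ and the charges.
\end{example}

\begin{example}[Shallow water]
For $n=2$ and $p=\rho^2/2$, define $q$ by $q\rho_0\,\dd X=\dd\vartheta$. The potential enstrophy and the higher moments $\int\rho_0q^j\,\dd X$ are Noether polynomials.
\end{example}

\subsection{Advected density and entropy: Potential vorticity and Casimirs}

For $n=3$, Ertel's potential vorticity is given by $q\rho_0\,\dd X=\dd\vartheta\wedge\dd s_0$. Its value at a given particle is the charge of a symmetry supported at that particle. The circulation around a closed material curve on an isentropic surface is the charge of a symmetry supported on that curve. These integrals show why distributions have to be admitted in \eqref{relabel}.

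\begin{corollary}[Eulerian integrals]
Let $F(u,\rho,s)$ be a smooth first integral that is polynomial in $u$. On the set of states whose advected quantities lie in a given $G$-orbit, $F$ is a polynomial in $H$ and $P$ whose coefficients are Casimirs of the Lie-Poisson bracket.
\end{corollary}

\begin{proof}
Pull $F$ back to phase space and apply Theorem \ref{main}. The stabiliser of $(\rho_0,s_0)$ in $G$ preserves $F$, $H$, $P$ and the class of Noether polynomials. By uniqueness it preserves each $C_{ja}$, which is therefore a function of $(u,\rho,s)$. The $C_{ja}$ are constant along $\mathcal W$. So they Poisson commute with all the linear functionals $E$ of the variables $(\rho u,\rho,\rho s)$.
\end{proof}

In particular, this covers the integral of every time-independent local conserved density that is polynomial in $u$ and its derivatives, of any differential order.

\section{Other conservation laws}\label{s:other}

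\subsection{Invariants of advected quantities}

Any further advected tensor that does not enter the Lagrangian is a function of $g$. Theorem \ref{main} therefore also applies to integrals that depend on it. An invariant built from advected quantities alone, such as $\int\rho\,\Phi(s)\,\dd x$ or the magnetic helicity of a passive field, is constant on phase space. These are the exceptions noted in \cite{CH}. They enter \eqref{form} only through the values of its constant coefficients and kernels.

\subsection{One space dimension}

The hypothesis $n\geq2$ is necessary. For $n=1$, $\rho_0=1$ and $s_0=0$, the equations are $D_tJ=v_X$ and $D_tv=-p(J)_X$, where $J=g_X$. If $\Phi''(J)=-Jp'(J)$, then
\[
D_t\int\big(\tfrac12Jv^2+\Phi(J)\big)\dd X=-\int\big(Jp'+\Phi''\big)J_X\,v\,\dd X=0 .
\]
The only relabelling charge is $\int Jv\,\dd X$, up to a factor. The quadratic part of any expression \eqref{form} of degree two is thus a multiple of $\int v^2\dd X$ plus a form of rank at most two. The form $\int Jv^2\dd X$ is not of this kind when $J$ is not constant. This integral belongs to the classical infinite family of entropies of plane flow; see \cite{LL} for a recent relativistic treatment.

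\section{Conclusions}\label{s:conc}

For compressible fluids with advected density and entropy on a flat torus, time translation, space translation and particle relabelling account for all first integrals that are polynomial in the velocity. Polynomial dependence bounds the number of separated regions that an integral can couple. Induction on that number makes its Eulerian symmetry quasi-local, and the resonances of sound waves then leave only translations in space and time.

Several questions are not settled here. We have not treated integrals that are non-polynomial in the velocity or explicitly time-dependent, nor domains with boundary. The theorem also does not reduce the Noether polynomials to a shorter list, which is the separate problem addressed for incompressible flow in \cite{EPT,KPY}.

Finally, we have not treated advected tensors that act back on the flow, as in magnetohydrodynamics and elasticity. The proof of Lemma \ref{cluster} uses only that the force is a quasilinear second-order differential operator, so it applies to those models unchanged. A converse theorem for them would require analogues of Lemma \ref{resonance} and Proposition \ref{rigid} for their wave families.

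\end{document}
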